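\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}

\title{A Finite Basis Theorem for\\ Extending Partial Straight-Line Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pinned graph is a planar graph in which $k$ vertices are assigned to fixed points of the plane. It is drawable if it has a planar straight-line drawing that respects these positions.

We prove that a pinned triangulation is drawable if and only if it can be contracted to a drawable triangulation with $O(k^3)$ vertices, and that an arbitrary pinned graph is drawable if and only if it has a planar supergraph with this property. The bound depends neither on the graph nor on the positions of the pins.

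As a consequence, the NP-hard problem of extending a partial straight-line drawing can be decided in polynomial time whenever the number of predrawn vertices is bounded. For connected graphs it is fixed-parameter tractable in this number, with or without a prescribed embedding.
\end{abstract}

\section{Introduction}

A \emph{pinned graph} is a triple $(G,S,p)$, where $G$ is a planar graph, $S$ is a nonempty set of vertices called \emph{pins}, and $p$ maps the pins to distinct points of the plane. It is \emph{drawable} if $G$ has a planar straight-line drawing with each pin $s$ at $p(s)$. A straight-line drawing of a subgraph is determined by its vertices, so deciding drawability is the problem \textsc{Partial Drawing Extensibility}, raised in~\cite{open}.

When edges may be drawn as curves, the extension problem is well understood. Angelini et al.~\cite{pep} solve it in linear time, and Jel\'\i nek, Kratochv\'\i l and Rutter~\cite{jkr} characterize the solvable instances by means of a minor-like relation. No such characterization has been available for straight-line drawings. Tutte's theorem~\cite{tutte} covers an outer face pinned to a convex polygon. Later results cover star-shaped outer faces~\cite{hn} and convex partial drawings~\cite{mnr}, and Ophelders et al.~\cite{orsv} study the graphs that fit inside every polygon. In general the problem is NP-hard~\cite{pat}, and a variant with a closed polygonal region is complete for the existential theory of the reals~\cite{lmm}.

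The most recent algorithms, by Andreola et al.~\cite{and}, assume that the predrawn subgraph is biconnected. They handle embedded graphs whose undrawn part consists of paths of length two, and graphs of bounded vertex cover number. Thus the known positive results restrict either the shape of the partial drawing or the part that remains to be drawn. To our knowledge, no polynomial-time algorithm was known for an arbitrary fixed number $k$ of pins, even for a triangulated disk whose boundary is pinned to a simple $k$-gon.

We characterize drawability with no restriction on the graph or on the positions of the pins. Minors are rooted at the pins; see Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that a pinned graph with $k$ pins is drawable if and only if one of its planar supergraphs contains, as a rooted minor, a drawable triangulation with at most $ck^3$ vertices. If the graph is a triangulation, the supergraph can be taken to be the graph itself.
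\end{theorem}

Unlike the theorem of~\cite{jkr}, this one lists the minimal solvable instances and not the obstructions. It separates the geometry from the combinatorics: the positions of the pins matter only through the question of which of $2^{O(k^3)}$ small triangulations are drawable. In particular, as $G$ ranges over all planar graphs with $k$ given pins, the set of maps $p$ for which $G$ is drawable takes only finitely many values.

The characterization can be tested efficiently. We assume that the pins have rational coordinates, and we write $N$ for the size of the input.

\begin{theorem}\label{thm:alg}
Drawability of a connected pinned graph with $k$ pins can be decided in time $f(k)N^{O(1)}$ for a computable function $f$. The same holds if the drawing must respect a given planar embedding. Drawability of an arbitrary pinned graph can be decided in polynomial time for every fixed $k$.
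\end{theorem}

The proof starts from an observation of Cairns~\cite{cairns}: a vertex of degree at most five can be contracted to a neighbor. This alone gives no bound, because there are arbitrarily large triangulations in which almost all degrees are six. We show that if nothing can be contracted, then away from $O(k)$ vertices the drawing follows a single local pattern. A motion of three vertices then shows that the rows of this pattern are tight spirals. Consequently, a large triangulation contains a long narrow tube, which we shorten.

The last step is related to the bang-bang problem for nested convex polygons, which comes from the theory of Markov chains~\cite{jr,kulp}. From Kulp et al.~\cite{kulp} we take the idea that a polygon with fewer vertices, placed between two nested polygons, leaves room to shift their vertices. For the narrowest tubes we use a recent theorem of Robert~\cite{robert}.

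Section~\ref{sec:prelim} reduces Theorem~\ref{thm:main} to a bound on irreducible triangulations, which is proved in Section~\ref{sec:irr}. Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}, and Section~\ref{sec:concl} lists some open problems.

\section{Preliminaries and Notation}\label{sec:prelim}

\paragraph{Drawings}
Graphs are simple, and vertices other than pins are \emph{free}. A \emph{placement} maps the vertices to points, with the pins at their prescribed positions. A \emph{drawing} is a placement that gives a planar straight-line drawing. It is in \emph{general position} if no three vertices are collinear, unless all three are pins. Any drawing can be perturbed into general position.

A \emph{triangulation} is a maximal planar graph with at least four vertices. We write $[a,b,c]$ for the signed area of the triangle $abc$. An inner face with counterclockwise boundary $abc$ is \emph{positive} in a placement if $[a,b,c]>0$. We use the standard fact that a placement of a plane triangulation is a drawing with the given embedding if and only if all inner faces are positive.

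A pinned triangulation is \emph{framed} if it has at least four pins, three of them bound a face, and the triangle on these three contains the other pins in its interior. This triangle, the \emph{frame}, bounds the outer face of every drawing. So all drawings of a framed triangulation have the same embedding.

\paragraph{Rooted minors}
A graph $T$ is a \emph{rooted minor} of a graph $G$ with the same pins if there are disjoint connected \emph{branch sets} in $G$, one for each vertex of $T$, such that each pin lies in its own branch set and adjacent vertices have adjacent branch sets. The next lemma is the classical vertex-splitting argument.

\begin{lemma}\label{lem:split}
If a planar pinned graph $G$ has a drawable triangulation $T$ as a rooted minor, then $G$ is drawable.
\end{lemma}

\begin{proof}
We may assume that $G$ is a triangulation and that the branch sets cover $V(G)$. Call an edge \emph{internal} if it lies within a branch set. If there is no such edge, then $G=T$.

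Otherwise, we claim that some internal edge lies in no separating triangle. A separating triangle with an internal edge meets at most two branch sets. As $T$ is 3-connected, all other branch sets lie on one side of it; call the opposite side \emph{small}. If such triangles exist, choose one whose small side is minimal, and take a vertex $x$ on that side. The branch set of $x$ meets the triangle, so $x$ is incident with an internal edge. A separating triangle through this edge would have a smaller small side. This proves the claim.

Let $uv$ be an edge as in the claim, with $v$ free. By induction, the triangulation $G/uv$ has a drawing. Let $w$ be the position of the contracted vertex, and let $uva$ and $vub$ be the two oriented faces at $uv$. The vectors $a-w$ and $b-w$ do not point in the same direction, so some vector $d$ satisfies
\[
\det(d,a-w)>0>\det(d,b-w).
\]
Put $u$ at $w$ and $v$ at $w+\varepsilon d$. The two new faces are positive, and for small $\varepsilon>0$ the other inner faces stay positive.
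\end{proof}

\paragraph{Irreducible triangulations}
A drawable framed triangulation is \emph{irreducible} if it has no smaller drawable triangulation as a rooted minor.

\begin{proposition}\label{prop:irr}
An irreducible triangulation with $k$ pins has $O(k^3)$ vertices.
\end{proposition}

This implies Theorem~\ref{thm:main}. Given a drawing of $G$, enclose it in a triangle, pin the three new vertices, and triangulate by straight segments. A smallest drawable triangulation among the rooted minors of the result is irreducible. If $G$ is already a triangulation, we add nothing, and pin its outer vertices and one inner vertex. The converse is Lemma~\ref{lem:split}.

\section{Irreducible Triangulations}\label{sec:irr}

Throughout this section, $G$ is an irreducible triangulation with $k$ pins.

\subsection{Regular vertices}

In a drawing, the neighbors of an inner vertex $u$ form a simple polygon, the \emph{link} of $u$. The \emph{kernel} $K(u)$ is the set of positions of $u$ in which all its faces are positive, the other vertices being fixed. It is a bounded open convex polygon.

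Call a vertex \emph{exceptional} if it is a pin or is adjacent to at least three pins. By the bound on the number of edges of a bipartite planar graph, there are at most $3k$ exceptional vertices.

\begin{lemma}\label{lem:kernel}
Let $u$ be a non-exceptional vertex in a drawing in general position. Then no neighbor of $u$ lies in the closure of $K(u)$. Moreover, $u$ has degree at least six, and its link has at least two reflex vertices.
\end{lemma}

\begin{proof}
Suppose that a neighbor $v$ lies in the closure, and move $u$ onto $v$. No three vertices of the link are collinear, so all inner faces not containing $uv$ are positive. The edge $uv$ is not in a separating triangle, since the areas of the faces inside it would now sum to zero. Hence $G/uv$ is a drawable triangulation, a contradiction.

A simple polygon with at most five vertices, or with at most one reflex vertex, has a triangulation whose triangles share a vertex. For the link, that vertex would lie in the closure of $K(u)$.
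\end{proof}

The \emph{double angle} of an inner edge $uv$ at $u$ is the sum of the angles at $u$ in the two faces containing $uv$. If it exceeds $\pi$, then $v$ is a \emph{parent} of $u$ and $u$ is a \emph{child} of $v$. The children of an inner vertex are thus the reflex vertices of its link.

Two double angles at $u$ that exceed $\pi$ must overlap. So every vertex has at most three parents. A vertex of degree at least four has at most two, and they are consecutive in its link.

Fix a drawing $\Gamma$ in general position with the fewest parent--child pairs. A vertex is \emph{regular} if it is not exceptional, has degree six, and has exactly two parents and two children. The \emph{depth} of a vertex is its distance in $G$ from the set of irregular vertices.

\begin{lemma}\label{lem:count}
The degrees of the irregular vertices sum to $O(k)$.
\end{lemma}

\begin{proof}
Give each vertex the charge
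\[
(\text{degree}-6)+(\text{number of children})-(\text{number of parents}).
\]
By Euler's formula the charges sum to $-12$. An exceptional vertex has charge at least $-6$. By Lemma~\ref{lem:kernel}, any other vertex has nonnegative charge, and its charge is zero only if it is regular. So the number $m$ of irregular vertices is $O(k)$. Their degrees sum to $6m-12$.
\end{proof}

The \emph{base} of a regular vertex is the face that it spans with its two parents. No face is the base of two vertices, since a quadrilateral has at most one reflex angle. The definitions give the following.

\begin{observation}\label{obs:flat}
Consider a motion through drawings that preserves the parent relation. Suppose that the angle of a face at a regular vertex $z$ tends to $\pi$, while the angles of the two neighboring faces at $z$ have positive limits. Then this face is the base of $z$.
\end{observation}

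\begin{lemma}\label{lem:frozen}
Let vertices of depth at least two move continuously through drawings, starting from $\Gamma$. Then no double angle that depends on a moving vertex ever equals $\pi$. In particular, the parent relation does not change.
\end{lemma}

\begin{proof}
These double angles are at regular vertices, and initially they differ from $\pi$. Consider the first moment at which one equals $\pi$. At each regular vertex, the double angles of the edges to the two original parents are still at least $\pi$. Each of the other four double angles is disjoint from one of these two, so it is less than $\pi$. A suitable small perturbation into general position therefore destroys an original parent--child pair and creates no new one. This contradicts the choice of $\Gamma$.
\end{proof}

After a small perturbation into general position, any drawing reached in this way is again a valid choice for $\Gamma$, with the same parent relation. So what we prove about $\Gamma$ also applies to these drawings.

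\begin{lemma}\label{lem:local}
Let $u$ have depth at least two. Write its link counterclockwise as $v,v',b,c,d,a$, where $v$ and $v'$ are its parents. Then the following hold.
\begin{enumerate}
\item The children of $u$ are $c$ and $d$, and their bases are $ubc$ and $uda$.
\item $K(u)$ is the set of positions of $u$ in which $uvv'$, $ubc$ and $uda$ are positive.
\item The vertex $u$ is interior to the triangles $avv'$ and $vv'b$, and the path $a,u,b$ turns left.
\end{enumerate}
\end{lemma}

\begin{proof}
Each side of $K(u)$ lies on the line of exactly one edge of the link. Move $u$ straight towards an interior point of the side. In the limit, the face spanned by $u$ and this edge is flat, and the other faces are positive. The vertices of the flat face are distinct by Lemma~\ref{lem:kernel}, so one lies between the other two. By Lemma~\ref{lem:frozen} and Observation~\ref{obs:flat}, the face is the base of this middle vertex.

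Exactly three bases contain $u$, namely its own and those of its children. Hence $K(u)$ is a triangle with one side for each of these bases. Two of the corresponding link edges cannot share a vertex, since that vertex would be a corner of $K(u)$. So these edges are $vv'$, $bc$ and $da$, which proves~(2).

For the side on the line $vv'$ the middle vertex is $u$, so this side lies in the interior of the edge $vv'$. Let $z$ be the opposite corner of $K(u)$. For each of the other two sides the middle vertex is a child. The link edge therefore lies on an extension of the side, with the child at its nearer end. It does not lie beyond $vv'$, because then the edge from $u$ to the child would cross $vv'$ when $u$ is close to the side. So both link edges lie beyond $z$.

Seen from $u$, the two children are now the first vertices of these edges on either side of the direction of $z$. The angle between them contains neither $v$ nor $v'$, as all its directions point away from the line $vv'$. Thus the children are consecutive in the link, which proves~(1).

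Statement~(3) holds because the counterclockwise angles at $u$ from $a$ to $v'$ and from $v$ to $b$ exceed $\pi$.
\end{proof}

\paragraph{Lattice coordinates}
Label the edges from $u$ to $v,v',b,c,d,a$ by the vectors
\[
(-1,0),\quad(-1,1),\quad(0,1),\quad(1,0),\quad(1,-1),\quad(0,-1).
\]
By Lemma~\ref{lem:local}(1), an edge between two vertices of depth at least two gets opposite labels in its two directions. These six vectors make $\mathbb Z^2$ a triangular lattice. Let $|y|$ be the distance of $y$ from the origin in this lattice.

Let $x$ have depth $r\ge1$. All vertices at distance less than $r$ from $x$ are inner vertices of degree six. Since a ball of the lattice is simply connected, we can unroll $G$ around $x$. That is, there is a map $\varphi$ from $\{y:|y|\le r\}$ to $V(G)$, with $\varphi(0)=x$, which for $|y|<r$ maps the star of $y$ isomorphically onto the star of $\varphi(y)$. We choose $\varphi$ so that the edge from $\varphi(y)$ to $\varphi(y+e)$ has label $e$ whenever $|y|\le r-2$.

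\begin{lemma}\label{lem:growth}
For $r\ge1$, there are $O(kr^2)$ vertices of depth at most $r$.
\end{lemma}

\begin{proof}
For such a vertex $x$, a nearest irregular vertex has the form $\varphi(y)$. Some shortest lattice path from $y$ to $0$ consists of at most two straight segments. Its image is determined by its first edge, the two lengths and the direction of the turn. Now apply Lemma~\ref{lem:count}.
\end{proof}

It remains to show that every vertex has depth $O(k)$.

\subsection{Layers}

Call a vertex \emph{deep} if its depth is at least four. The deep vertices, with the edges of label $(0,1)$ between them, form disjoint directed paths and cycles, which we call \emph{layers}. A layer turns left at every vertex, by Lemma~\ref{lem:local}(3). We will show that it turns sharply.

\begin{lemma}\label{lem:slide}
Let vertices of depth at least three move continuously, starting from $\Gamma$, so that all bases stay positive. Then all inner faces stay positive.
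\end{lemma}

\begin{proof}
Consider a face that is flat at the first moment when any face is. Its vertices have depth at least two, and it is not a base. By Lemma~\ref{lem:local}(1), all three adjacent faces are bases. They are positive, so the flat face has distinct vertices. Observation~\ref{obs:flat} shows that it is the base of the middle one, a contradiction.
\end{proof}

Let $BC$ be an edge of a layer, and name the nearby vertices as follows.
\[
\begin{array}{ccccccc}
 & D & & Z & & E & \\[2pt]
B^- & & B & & C & & C^+\\[2pt]
 & X & & A & & Y &
\end{array}
\]
Edges of label $(0,1)$ run from left to right, and the parents of a vertex are the two vertices just below it.

\begin{lemma}\label{lem:turn}
The lines $B^-B$ and $CC^+$ meet in a point $O$ to the left of $BC$, and the triangle $BCO$ is contained in the triangle $XAY$. In particular, the turning angles at $B$ and $C$ sum to more than $\pi$.
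\end{lemma}

\begin{proof}
Let $\beta$ and $\gamma$ be affine functions that vanish on the directed lines $B^-B$ and $CC^+$, respectively, and are positive to their left. We use the same letters for the lines. By Lemma~\ref{lem:local}(3), $\beta$ is positive at $A$, $C$ and $Z$, and $\gamma$ is positive at $A$, $B$ and $Z$. Moreover, $B$ is interior to $XAC$ and $C$ is interior to $BAY$, so both are interior to $XAY$.

Let the rays from $A$ through $B$ and $C$ meet the segment $XY$ at $X'$ and $Y'$. The lines $\beta$ and $\gamma$ cut the triangle $X'AY'$ in chords that start at $B$ and $C$ and do not enter the triangle $ABC$. If these chords meet, we are done. Suppose that they are disjoint. We will move $A$, $B$ and $C$ until an edge can be contracted.

\emph{Coordinates.} The function $\gamma$ is positive on the chord of $\beta$. Since $\beta>0$ on $AC$ and $\gamma\le0$ on $CY'$, this chord ends at a point $M$ of $X'Y'$. Symmetrically, the other chord ends at a different point of $X'Y'$. It follows that $\gamma(X')>0$ and $\beta(Y')>0$.

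Let $\delta$ be an affine function that vanishes on $XY$ and is positive at $A$. The three lines are not concurrent, so $(\beta,\gamma,\delta)$ are homogeneous coordinates. Up to positive factors,
\[
X'=(-1,\sigma,0),\qquad Y'=(\tau,-1,0),\qquad\text{with }\sigma,\tau>0.
\]
Keep $X'$, $Y'$ and the three lines fixed. Let $A=(x,y,1)$ vary in the region where $\beta,\gamma,\delta>0$, and let $B$ and $C$ be the points where the segments $AX'$ and $AY'$ cross $\beta$ and $\gamma$. Then
\[
B=(0,\,y+\sigma x,\,1),\qquad C=(x+\tau y,\,0,\,1).
\]
The affine function $\beta/(x+\tau y)+\gamma/(y+\sigma x)-\delta$ vanishes at $B$ and $C$. It is positive at $M$, which lies to the left of $BC$. Hence the face $BCZ$ is positive if and only if
\[
\Psi(x,y):=\frac{\beta(Z)}{x+\tau y}+\frac{\gamma(Z)}{y+\sigma x}>\delta(Z).
\]
The function $\Psi$ is positive and convex for $x,y>0$.

\emph{The motion.} Choose a line through $A$ that misses $\beta\cap\gamma$ and does not meet the line through the parents of $A$ within the closed frame. Most lines nearly parallel to the latter will do. The chosen line is also straight in the coordinates $(x,y)$. By convexity, $\Psi$ is nondecreasing in one of its two directions. Move $A$ in that direction, with $B$ and $C$ following, while $\beta(A)$, $\gamma(A)$ and $\delta(A)$ are positive.

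The other vertices in the diagram and the parents of $A$ do not move. Indeed, they are distinct from $A$, $B$ and $C$, because two lattice points at distance at most two lie in a common star.

Six bases change. Those of $B$ and $C$ stay positive because $\delta(A)>0$, and that of $Z$ stays positive by the choice of direction. The base of $A$ is positive while $A$ is in the closed frame. The base of $D$ is positive unless $B$ reaches $B^-$, and that of $E$ is positive unless $C$ reaches $C^+$.

As long as all six are positive, we have a drawing by Lemma~\ref{lem:slide}. In particular, $A$ stays in the frame and $[B,Z,D]>0$. But $[B^-,Z,D]<0$, since $D$ is a reflex vertex of the link of $B$. So $B$ stays bounded away from $B^-$, and symmetrically $C$ stays bounded away from $C^+$. The motion therefore continues through drawings until $A$ reaches one of the three lines.

\emph{The end of the motion.} If $\delta(A)\to0$, then $x+y\to\infty$ and $\Psi\to0$. This is impossible, as $\Psi$ is positive and nondecreasing. By symmetry we may assume that $\beta(A)\to0$, while $\gamma(A)$ has a positive limit. Then $A$ and $B$ have the same limit, and the bases of $Z$ and $D$ are positive in the limit.

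Shortly before the end, these two bases thus remain positive if $B$ is put at $A$. Perturb this drawing into general position. By Lemma~\ref{lem:local}(2), $A$ lies in the closure of $K(B)$, contrary to Lemma~\ref{lem:kernel}.
\end{proof}

The turning angles of a simple polygon sum to $\pm2\pi$, so a closed layer is a triangle. The next lemma describes long layers.

\begin{lemma}\label{lem:spiral}
Every path with $2L$ edges in a layer has a subpath $v_0,\dots,v_L$, possibly traversed backwards, with the following properties. Here $H_i$ is the convex hull of $v_i,\dots,v_L$.
\begin{enumerate}
\item For $j>i+1$, the vertex $v_j$ lies strictly on that side of the line $v_iv_{i+1}$ towards which the path turns.
\item For $0\le i\le L-9$, every edge of $G$ that meets $H_{i+9}$ is contained in $H_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_0$ be a vertex of the convex hull of the given path, and follow the path from $v_0$ in a direction in which there are $L$ more edges. After a reflection, the subpath turns left.

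We prove (1) for $i=0$. Then $v_1$ is a vertex of $H_1$, and induction applies. Suppose that the path returns to the line $v_0v_1$, for the first time at a point $q$. By planarity and the choice of $v_0$, the point $q$ lies beyond $v_1$. Then $v_1,v_2,\dots,q$ is a clockwise simple polygon. It must have at least three right turns, but it can turn right only at $v_1$ and $q$.

For (2), let $v_j$ be the last vertex of the path that is a vertex of $H_i$. The argument for (1) also applies to the reversed path $v_j,\dots,v_i$. So every edge between $v_i$ and $v_j$ supports $H_i$, and the boundary of $H_i$ consists of this path and the segment $v_jv_i$. By Lemma~\ref{lem:turn}, four consecutive turning angles sum to more than $2\pi$, so $j\le i+4$. In the same way, $H_j$ is bounded by a path $v_j,\dots,v_l$ and the segment $v_lv_j$, where $l\le i+8$. Thus $H_{i+9}$ lies in the interior of $H_j$.

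Suppose that an edge runs from a point of $H_{i+9}$ to a point outside $H_i$. It cannot cross the path. So it leaves $H_j$ through the segment $v_lv_j$, with $v_j$ on its left, and it leaves $H_i$ through the segment $v_jv_i$, with $v_j$ on its right. This is a contradiction.
\end{proof}

\subsection{Tubes}

Let $\rho=c_1k$ for a sufficiently large constant $c_1$, and suppose that some vertex has depth at least $\rho+4$. Unroll $G$ around it, and restrict $\varphi$ to the ball of radius $\rho$. All images are then deep.

A \emph{period} is a vector $w\ne0$ with $|w|\le\rho/2$ and $\varphi(w)=\varphi(0)$. Since $\varphi$ follows the labels, a period satisfies $\varphi(y+w)=\varphi(y)$ for $|y|\le\rho/2$. Conversely, two points of norm at most $\rho/4$ with the same image differ by a period.

\begin{lemma}\label{lem:period}
There is a period of norm $O(k)$, where the constant does not depend on $c_1$.
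\end{lemma}

\begin{proof}
A layer that is a path ends at a vertex of depth four. By Lemma~\ref{lem:growth}, the number $K$ of such layers is $O(k)$. Consider the vertices $\varphi(t,0)$ for $0\le t\le K$. If one lies on a closed layer, then $(0,3)$ is a period. Otherwise two of them, $\varphi(t,0)$ and $\varphi(t+h,0)$, lie on the same layer. Choose them with $h\ge1$ minimal, and let them be $m$ edges apart along the layer.

If $m>0$, this part of the layer and the path $\varphi(t,0),\dots,\varphi(t+h,0)$ form a simple polygon. By Lemma~\ref{lem:turn}, the turning angles at the $m-1$ inner vertices of the layer part sum to at least $\pi\lfloor(m-1)/2\rfloor$. Each of the other $h+1$ turning angles exceeds $-\pi$. The total is at most $2\pi$, so $m\le2h+6$. In either case, one of $(h,m)$ and $(h,-m)$ is a period.
\end{proof}

Let $w$ be a shortest period, and put $\mu=|w|$. Since $G$ is simple, $\mu\ge3$. Every period $w'$ of norm at most $\rho/10$ is an integer multiple of $w$. For parallel $w'$ this follows from minimality. For any other $w'$, the map $\varphi$ on the ball of radius $\rho/4$ would factor through the torus $\mathbb Z^2/\langle w,w'\rangle$. Its image would then be closed under taking neighbors, which is impossible because it contains no pin.

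Write $w=\mu_1e+\mu_2e'$, where $e$ and $e'$ are consecutive unit vectors, $\mu_1\ge1$, $\mu_2\ge0$ and $\mu_1+\mu_2=\mu$. Let $W$ be a lattice path from $0$ to $w$ with steps $e$ and $e'$. The \emph{rings}
\[
R_s=\varphi\bigl(W+s(e-e')\bigr),\qquad |s|\le\rho/40,
\]
are disjoint nested cycles of length $\mu$. They cover all $\varphi(y)$ with $|y|\le\rho/40$. The edges in direction $e-e'$ form $\mu$ disjoint paths across the rings, the \emph{strands}. The \emph{band} between two consecutive rings consists of $\mu$ quadrilaterals, each with a diagonal. Of these diagonals, $\mu_1$ slant one way and $\mu_2$ the other.

\paragraph{Minors of the tube}
We construct branch sets by coloring the rings one after another. Each ring is divided into at least three arcs of distinct colors. The following operations keep the color classes connected.
\begin{itemize}
\item \emph{Replacement.} On the next ring, give the strands of some consecutive arcs a single new color. It is adjacent to the colors it replaces and to the two neighboring colors.
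\item \emph{Removal.} On the next ring, give the strands of one arc to a neighboring color. The two neighbors of the removed color become adjacent.
\item \emph{Rotation.} If $\mu\ge4$, then within $O(\mu)$ rings any division into three arcs can be changed into any other with the same cyclic order of colors.
\end{itemize}
To rotate, advance the three borders between the arcs by one strand at a time, towards targets that lie $O(\mu)$ steps ahead and have the same order. An unfinished border can be blocked only by another unfinished border directly ahead of it. All three can be blocked only if $\mu=3$.

\begin{lemma}\label{lem:sweep}
Consider a simple triangulation of an annulus, without interior vertices, whose boundaries are a ring and a triangle $abc$. Suppose that $\mu\ge4$, or that one of $a,b,c$ is adjacent to the whole ring. Start from this ring with each vertex in its own color. Then $O(\mu)$ further rings can be colored so that all edges of the annulus are realized and the last ring has the colors $a,b,c$.
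\end{lemma}

\begin{proof}
While the ring has a chord in the annulus, it has an ear, and we remove the color of its tip. We are left with a chordless cycle of length at least three. Each of $a,b,c$ is adjacent to a subpath of this cycle, and the three subpaths partition its edges. Since the triangulation is simple, at least two of them have positive length.

Choose the names and the direction so that $a$ has a longest subpath, from $z$ to $x$, that $b$ has a subpath of positive length from $x$ to $y$, and that $c$ has the subpath from $y$ to $z$. If the subpath of $a$ has inner vertices, replace them by $a$. Otherwise the cycle is a triangle and $\mu\ge4$. In that case, rotate until $z$ has two strands, and on the next ring give the one beside $x$ to $a$.

Now replace the vertices from $x$ up to, but excluding, $y$ by $b$. Finally, replace the vertices from $y$ to $z$ by $c$.
\end{proof}

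One type of tube does not allow rotation. For it we need a result on triangles with labeled vertices. A \emph{pull-in move} replaces a vertex by a point of the segment joining it to another vertex.

\begin{fact}[Robert~\cite{robert}]\label{fact:robert}
Suppose that a nondegenerate triangle $Q$ can be reached from a triangle $P$ by a continuous motion in which each triangle contains all later ones. Then $Q$ can be reached from $P$ by at most seven pull-in moves.
\end{fact}

\begin{proof}[Proof of Proposition~\ref{prop:irr}]
We find a smaller drawable triangulation that is a rooted minor of $G$. This contradiction shows that all depths are $O(k)$, and Lemma~\ref{lem:growth} then gives the proposition.

\emph{Case 1: $\mu\ge4$.} The layer through $\varphi(0)$ is not closed, since $(0,3)$ is not a period. Let $L=c_2\mu$ for a large constant $c_2$. By Lemma~\ref{lem:period}, we may take $c_1$ so large that $L\le\rho/40$. Apply Lemma~\ref{lem:spiral} to the path $\varphi(0,-L),\dots,\varphi(0,L)$.

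Let the \emph{level} of a point be the largest $i$ for which it lies in $H_i$, or $-1$ if there is none. The vertex $v_i$ has level $i$, and along any edge of $G$ the level varies by at most $9$. Let $R$ and $R'$ be the rings through $v_0$ and $v_L$. All points of $R$ have level at most $9\mu$, and all points of $R'$ have level at least $L-9\mu$. The indices of the two rings differ by at least $L/9-\mu$.

Put $i=\lfloor L/2\rfloor$, and let $\Delta$ be the triangle $BCO$ of Lemma~\ref{lem:turn} for the edge $v_iv_{i+1}$. It is bounded by the lines of three consecutive edges of the path. By Lemma~\ref{lem:spiral}(1), its interior contains $H_{i+3}$, and hence $R'$. On the other hand, $X$, $A$ and $Y$ are adjacent to $v_i$ or $v_{i+1}$, so $\Delta\subseteq H_{i-9}$ and $\Delta$ misses $R$. Thus the boundary of $\Delta$ separates the two rings.

Erase everything between $R$ and $R'$, insert $\Delta$, and triangulate the two annuli by straight segments. We obtain a smaller drawable triangulation. To see that it is a rooted minor of $G$, apply Lemma~\ref{lem:sweep} inwards from $R$ and outwards from $R'$, and join the two resulting divisions by a rotation. There are enough rings for this if $c_2$ is large.

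\emph{Case 2: $\mu=3$ and $\mu_2=0$.} Erase everything between $R_0$ and $R_6$, and triangulate the annulus by straight segments. Either Lemma~\ref{lem:sweep} realizes the new annulus by three replacements, or each vertex of $R_6$ has exactly two neighbors on $R_0$. In the latter case the annulus is isomorphic to a single band.

All diagonals slant the same way. So we can shift the three colors by one strand, by passing them along the diagonals of a band. After at most two shifts, the colors reach the correct vertices of $R_6$. The new triangulation is thus a rooted minor of $G$.

\emph{Case 3: $\mu=3$ and $\mu_2>0$.} A \emph{step} replaces a vertex of a triangle by an interior point. Label the vertices of the rings by their strands. The diagonals of a band do not all slant the same way, so the band is formed by three steps, one on each strand. Let $P$ and $Q$ be the outer and the inner of the triangles $R_0$ and $R_{11}$. Then $Q$ is reached from $P$ by steps. So is a slight dilation $Q'$ of $Q$ about its centroid.

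By Fact~\ref{fact:robert}, $Q'$ is reached from $P$ by at most seven pull-in moves. Perturbing their barycentric coordinates turns these moves into steps that lead to a triangle $Q''$ arbitrarily close to $Q'$. Three steps lead from $Q'$ to $Q$, and hence also from $Q''$ to $Q$.

So at most ten steps lead from $P$ to $Q$. They give a straight-line triangulation of the annulus between $P$ and $Q$ with fewer vertices than before. Each step is realized by one replacement, so we again have a rooted minor of $G$.
\end{proof}

\section{Testing Drawability}\label{sec:alg}

We now prove Theorem~\ref{thm:alg}. Until the last paragraph of this section, $G$ is connected. The word \emph{bounded} means bounded by a computable function of $k$.

We use three results from the theory of graph minors. The \emph{$\ell$-folio} of a graph with roots is the set of its rooted minors with at most $\ell$ edges and at most $\ell$ non-root vertices, where several roots may share a branch set.

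\begin{fact}[\cite{rs13}]\label{fact:folio}
For a bounded number of roots and bounded $\ell$, the $\ell$-folio can be computed in cubic time. If two graphs share only roots, their $\ell$-folios determine that of their union.
\end{fact}

\begin{fact}[\cite{rs22,akk}]\label{fact:paths}
For every $m$ there is a computable $d$ with the following property. Suppose that $m$ pairs of terminals in a plane graph can be joined by disjoint paths, and that $d$ disjoint concentric cycles separate a vertex from all terminals. Then the paths can be chosen to avoid this vertex.
\end{fact}

The third result is the planar case of the irrelevant-wall theorem.

\begin{fact}[\cite{rs13,bst}]\label{fact:wall}
For every $t$ there is a computable $r$ with the following property. Let a graph in the sphere have at most $t$ roots and contain a wall of height $r$. Suppose that the perimeter of the wall bounds a closed disk containing the wall and no root. Then every rooted minor with at most $t$ vertices survives the deletion of everything in the central brick and the six bricks around it.
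\end{fact}

\paragraph{Templates}
Let $S^+=S\cup\{o_1,o_2,o_3\}$, where the $o_i$ are new vertices, and let $t$ be the bound of Proposition~\ref{prop:irr} for $k+3$ pins. Consider the plane triangulations with at most $t$ vertices that contain $S^+$ and have the counterclockwise outer cycle $o_1o_2o_3$. Such a triangulation is a \emph{template} if it can be drawn with this embedding for some positions of the $o_i$. This is a system of $O(t)$ quadratic inequalities in $O(t)$ unknowns, so the templates can be listed in time $f(k)N^{O(1)}$~\cite{ren}.

An \emph{augmentation} $G^*$ is obtained from $G$ by adding the triangle $o_1o_2o_3$ and one edge from $o_1$ to $G$. The proof of Theorem~\ref{thm:main} gives the following.

\begin{observation}\label{obs:chords}
The embedding of any drawing of $G$ extends to an embedding of some augmentation $G^*$, with outer cycle $o_1o_2o_3$, such that adding non-crossing chords to the inner faces produces a template as a minor rooted at $S^+$.
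\end{observation}

\paragraph{Graphs with a given embedding}
We replace the unknown chords by a fixed structure in each face. A related completion problem for disjoint paths is studied in~\cite{akt}.

On each side of each edge $uv$ of the plane graph $G^*$, attach $t$ paths of length $d$ to $u$ and $t$ such paths to $v$. We call these paths \emph{spokes}. In each face and for each $1\le i\le d$, join the $i$-th vertices of the spokes by a cycle, in their natural order. The result is the \emph{filled graph}. It is planar.

\begin{lemma}\label{lem:fill}
There is a bounded $d$ such that, in the situation of Observation~\ref{obs:chords}, the filled graph contains a template as a minor rooted at $S^+$. The filling of the outer face is not needed.
\end{lemma}

\begin{proof}
Take a minimal subgraph of $G^*$ and its chords that contains the template as a rooted minor. Its degrees are at most $t$, and it is a union of $O(t)$ internally disjoint paths whose ends are its roots and its vertices of degree other than two.

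First allow $d$ to be arbitrarily large. Give each end of each chord of the subgraph its own spoke, in the order of the embedding. In each face, cut the cyclic order of the spokes at one place, so that the chords become nested or disjoint intervals. Route each chord along its two spokes and along a cycle that is deeper than the cycles used for the intervals inside it.

The ends of the $O(t)$ paths lie in $G^*$. Delete them, and use their neighbors on the paths as terminals. By Fact~\ref{fact:paths}, all vertices beyond a bounded number of cycles in any face can now be deleted, one at a time.
\end{proof}

Suppose that an embedding of $G$ is prescribed. We try each way of joining $o_1$ to a corner of the outer face of $G$, fill the inner faces, and test for each template by Fact~\ref{fact:folio}. If $G$ has a drawing with this embedding, some test succeeds. Conversely, if a test succeeds, triangulate the inner faces of the filled graph and pin the $o_i$ as in the drawing of the template. The result is framed, so Lemma~\ref{lem:split} gives a drawing with the prescribed embedding.

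\paragraph{Reduction to bounded treewidth}
Now let the embedding be free. We apply the following rules, always using the first that is applicable.
\begin{enumerate}
\item If a component of $G-u$ has no pin, delete it.
\item If at least two components of $G-\{u,v\}$ have no pin, let $Z$ be the union of all such components and their edges to $u$ and $v$. Replace $Z$ by a shortest path from $u$ to $v$ in $Z$.
\item If the treewidth exceeds a suitable bounded value, embed $G$ in the sphere and find a wall $W$ with three properties. It is a wall as in Fact~\ref{fact:wall} surrounded by two more rounds of bricks; its disk contains no pin; and the interior of its central brick contains a cycle that encloses a vertex. Enlarge this cycle to a cycle $C$ bounding a maximal disk in the interior of the brick. Delete everything strictly inside $C$.
\end{enumerate}
The wall in Rule~3 can be found in time $f(k)N^{O(1)}$. We take a much larger wall~\cite{rst}, choose a part without pins, and omit its middle rows and columns.

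\begin{lemma}
Each rule preserves drawability in both directions.
\end{lemma}

\begin{proof}
The result $G'$ is a connected subgraph of $G$, so one direction is clear. Suppose that $G'$ is drawable. Then some plane supergraph $G^+$ of $G'$ has a template as a minor rooted at $S$. By Lemma~\ref{lem:split}, it suffices to find such a supergraph of $G$. For Rule~1, we attach the deleted part to $G^+$.

For Rule~2, let $u=x_0,\dots,x_m=v$ be the shortest path. Cut $G^+$ open along it, creating a disk whose boundary contains two copies of each inner vertex $x_i$. Draw $Z$ in this disk. This is possible because each of its components stays planar when the edge $uv$ is added.

Assign the value $\min(\operatorname{dist}_Z(u,z),m)$ to each vertex $z$ of $Z$, and the value $i$ to both boundary copies of $x_i$. Extend $Z$ and the boundary to a triangulation of the disk, give any new vertices non-integer values, and interpolate linearly. For $0<i<m$, the level set of $i$ contains an arc that joins the two copies of $x_i$ and meets $Z$ only in vertices and whole edges. These arcs are disjoint. Discard the auxiliary triangulation and add the arcs as paths. We get a planar supergraph of $G$, and contracting the arcs shows that it has $G^+$ as a rooted minor.

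For Rule~3, the cycle $C$ has only one bridge in $G'$. Indeed, a bridge not containing $W$ would lie within the central brick. With one attachment it would be removed by Rule~1, and with more it would contradict the maximality of $C$. So $C$ bounds a face $F$ of $G'$ in the embedding inherited from $G^+$.

The bridge of $W$ that contains $C$ attaches only to the central brick. Hence $F$ lies in this brick or in an adjacent one. Each pin is joined in $G'$ to the perimeter of $W$ by a path avoiding the inner wall, so the disk of the inner wall still contains no pin. By Fact~\ref{fact:wall}, we may erase the part of $G^+$ inside $F$ and keep the template as a minor. We then put the deleted part of $G$ into $F$.
\end{proof}

\paragraph{Choosing the embedding}
Assume that no rule applies, and try each augmentation $G^*$. It has a branch decomposition of bounded width, which we compute.

The \emph{gadget} of an edge consists of the edge, its $4t$ spokes, and the parts of the cycles that join its spokes on each side. The first and last spokes on each side are its \emph{ports}. To \emph{link} two ports is to join their $i$-th vertices for all $i$. The filled graph of any embedding is obtained from the union of the gadgets by linking ports in pairs.

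We look for a way of linking ports that gives a planar graph with a template as a rooted minor. By Lemma~\ref{lem:fill}, there is one if $G$ is drawable. By Lemma~\ref{lem:split}, any such linking shows that $G$ is drawable.

Let $A$ be an edge set of the decomposition, and let $U$ be the bounded set of vertices incident with edges both in $A$ and outside $A$. We claim that, in every embedding, only a bounded number of corners lie between an edge of $A$ and an edge outside $A$.

First, $G^*-U$ has a bounded number of components. At most $k+3$ of them contain a root. Each of the others has at least two neighbors in $U$, by Rule~1. Any two vertices form the neighborhood of at most one such component, by Rule~2, and any three vertices are adjacent to at most two components, by planarity.

The edges incident with one component are either all in $A$ or all outside $A$. Contract each component, delete loops, and merge parallel edges that bound a face. This does not change the number of corners in question, and it leaves a plane multigraph of bounded size. The claim follows.

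Consequently, when a filled graph is restricted to the gadgets of $A$, only a bounded number of ports are unlinked. We process the decomposition from its leaves. For each $A$, we consider linkings of its gadgets with at most this number of unlinked ports. The roots are the vertices of $U$, the vertices of $S^+$ that are present, and the vertices of the unlinked ports. We keep one linking for each $(3t+10)$-folio.

At an inner node, we combine the stored linkings of the children and link their ports in all ways. By Fact~\ref{fact:folio} and induction, for every filled graph some stored linking has the same folio as its restriction. At the root, the folio tells us whether $K_5$, $K_{3,3}$ or a template is a minor. This takes time $f(k)N^{O(1)}$.

\paragraph{Reduction to $G$ connected}
Components without pins can be drawn far away, so we delete them. At most $k$ components remain. Any drawing can be made connected by adding at most $k-1$ straight edges. We try all such sets of edges that keep the graph planar, and there are $N^{O(k)}$ of them. This completes the proof of Theorem~\ref{thm:alg}.

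\section{Conclusion}\label{sec:concl}

We have shown that drawability with $k$ pins is governed by triangulations with $O(k^3)$ vertices. We know of no superlinear lower bound. Is the size of irreducible triangulations linear in $k$? By Lemma~\ref{lem:growth}, it would suffice to bound the depth by a constant.

The function $f$ in Theorem~\ref{thm:alg} comes from general results on graph minors and is very large. It would be interesting to find an algorithm with running time $2^{k^{O(1)}}N^{O(1)}$, and to decide whether the problem is also fixed-parameter tractable for disconnected graphs.

Finally, our characterization describes the minimal drawable instances. An explicit description of the minimal non-drawable subgraphs, in the spirit of~\cite{jkr}, remains open.

\end{document}
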